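% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\def\bHom{\operatorname{\bold{Hom}}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\Coker{\operatorname{Coker}}
\def\Sing{\operatorname{Sing}}
\def\Tor{\operatorname{Tor}}
\def\pr{\operatorname{pr}}
\def\id{\operatorname{id}}
\def\bC{\Bbb C}
\def\cO{\Cal O}\def\cA{\Cal A}\def\cB{\Cal B}\def\cC{\Cal C}
\def\cF{\Cal F}\def\cH{\Cal H}\def\cI{\Cal I}\def\cJ{\Cal J}
\def\cK{\Cal K}\def\cM{\Cal M}\def\cP{\Cal P}\def\cQ{\Cal Q}
\def\cR{\Cal R}\def\cS{\Cal S}\def\cZ{\Cal Z}
\def\ep{\varepsilon}

\topmatter
\title Tensor Products of Coherent and Cohesive Sheaves\endtitle
\abstract
Lempert proved that over an open $\Omega\subset\bC^n$ the tensor product of a coherent sheaf $\cA$ with a sheaf of Banach space valued holomorphic germs is cohesive, and asked whether the second factor may be any cohesive sheaf. We show that it may if and only if $\cA$ is locally free off a discrete set. We also characterize the individual products that are cohesive, determine the $\cA$ for which all products satisfy Cartan's Theorem B, and prove that the coherent sheaves are precisely the cohesive sheaves of finite type. The main tool is a converse of Theorem B.
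\endabstract
\endtopmatter

\document

\head 1.\ Introduction\endhead

Cohesive sheaves were introduced by Lempert and Patyi in [LP] to extend Cartan's Theorems A and B to Banach spaces. Over open subsets of $\bC^n$ they can be compared with coherent sheaves, and Lempert made this comparison in [L1]. He proved that a coherent sheaf $\cA$ is cohesive, and more generally that $\cA\otimes\cO^F$ is, where $\cO^F$ is the sheaf of holomorphic germs with values in a Banach space $F$. He left two problems open. Is $\cA\otimes\cB$ cohesive for every cohesive $\cB$? Is a finitely generated cohesive sheaf coherent?

In this paper we solve both problems. The answer to the first depends on the set $\Sing\cA$ where $\cA$ fails to be locally free. All products $\cA\otimes\cB$ are cohesive if and only if this set is discrete (Theorems 3.1 and 3.2). Thus the answer is yes for $n=1$ and no for every $n\ge2$. Theorem 3.3 gives a necessary and sufficient condition for an individual pair $\cA,\cB$. Theorem B survives longer than cohesion: it holds for all the products if and only if $\dim\Sing\cA\le2$ (Theorem 3.4). In particular, when $n\ge4$, no completed tensor product that agrees with the usual one when a factor is coherent can preserve cohesion. The answer to the second problem is yes, and it suffices to assume that one fiber is finite dimensional (Theorem 3.5). In the last section we settle two further questions, one from [L1] on subvarieties and one from [LP] on Leiterer's Banach coherent sheaves.

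Several of our tools have precedents. Liftings from $l^1$ spaces are basic to Leiterer's theory [Le], and Baire category arguments like that of Lemma 4.1 occur in [LP, 5.3] and [M]. Lemma 5.1 adapts to analytic structures the idea of recovering local sections from global ones by restricting to a diagonal. This idea underlies the quasi-coherent Fr\'echet sheaves of Ramis--Ruget and Putinar, see [RR], [EP]. Our counterexamples are built from sheaf models of commuting operators as in [EP], and from the phenomenon behind Leiterer's example of a noncohesive kernel, reproduced in [LP, 5.3]. The coherence assertion in Theorem 3.5 is close to known results on holomorphic Fredholm and semi-Fredholm complexes, see [Le], [EP], [E]; the theorem also determines the analytic structure. Masagutov [M] showed that a coherent sheaf whose stalks have positive depth has only one analytic structure. Theorem 3.5 implies that every coherent sheaf has only one cohesive structure.

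\head 2.\ Background on cohesive sheaves\endhead

We follow the terminology of [L1]. Throughout, $\Omega\subset\bC^n$ is open, $n\ge1$, and Banach spaces are complex. We write $\cO(V,F)$ for the space of holomorphic functions $V\to F$, and $H^\infty(V,F)$ for the Banach space of bounded ones. A sheaf over $V$ is acyclic if its cohomology groups $H^s(V,\cdot)$ vanish for $s\ge1$.

The sheaves $\cO^F$ are called plain, and so are the homomorphisms $\cO^E\to\cO^F$ given by holomorphic functions with values in $\Hom(E,F)$. An analytic structure on an $\cO$--module $\cS$ specifies, for each Banach space $E$, a submodule
$$
\cS[E]=\bHom(\cO^E,\cS)\subset\bHom_\cO(\cO^E,\cS),
$$
whose sections are called analytic homomorphisms. These submodules must be stable under composition with germs of plain homomorphisms, and $\cS[\bC]$ must be all of $\bHom_\cO(\cO,\cS)=\cS$. For plain sheaves $\cO^F[E]=\cO^{\Hom(E,F)}$. A homomorphism $\cS\to\cS'$ is analytic if it maps each $\cS[E]$ into $\cS'[E]$.

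Unless we say otherwise, submodules and quotients carry the induced structures. Thus for $\cJ\subset\cS$, the sheaf $\cJ[E]$ consists of the germs in $\cS[E]$ that take values in $\cJ$, and
$$
0\to\cJ[E]\to\cS[E]\to(\cS/\cJ)[E]\to0\tag2.1
$$
is exact. In the minimal structure on $\cS$, the analytic germs are those that factor through a plain homomorphism to some $\cO^{\oplus k}$.

A complete resolution of $\cS$ is a sequence $\ldots\to\cF_1\to\cF_0\to\cS\to0$ of analytic homomorphisms, with $\cF_j$ plain, such that
$$
\ldots\to\Gamma(V,\cF_1[E])\to\Gamma(V,\cF_0[E])\to\Gamma(V,\cS[E])\to0
$$
is exact for all $E$ and all pseudoconvex $V$. The sheaf $\cS$ is cohesive if it has complete resolutions locally. This notion is invariant under biholomorphisms [LP, 5.2].

\proclaim{Theorem 2.1} {\rm([LP, Theorem 2], [L2, Theorem 3.7])} A cohesive sheaf $\cS$ over a pseudoconvex open set has a complete resolution over that set, and each $\cS[E]$ is acyclic.
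\endproclaim

If $\cA$ is an $\cO$--module and $\cB$ an analytic sheaf, the analytic structure of $\cA\otimes\cB$ is defined by letting $(\cA\otimes\cB)[E]$ be the image of the tautological homomorphism
$$
T_E\colon\cA\otimes\cB[E]\to\bHom_\cO(\cO^E,\cA\otimes\cB).
$$
Suppose $\cA$ has a presentation
$$
\cO^{\oplus q}@>a>>\cO^{\oplus p}\to\cA\to0.\tag2.2
$$
Then by [L1, Propositions 3.4--3.6], as analytic sheaves,
$$
\cA\otimes\cB=\Coker(a\colon\cB^{\oplus q}\to\cB^{\oplus p}).\tag2.3
$$
The next theorem collects Theorems 2.7, 4.1, 4.4, 6.1 and a consequence of Lemma 5.1(b) of [L1], in this order.

\proclaim{Theorem 2.2}
\itemitem{(a)}A sequence $\cF_\bullet\to\cS\to0$ of analytic homomorphisms, with $\cF_j$ plain, is a complete resolution provided the sequence of sheaves $\cF_\bullet[E]\to\cS[E]\to0$ is exact for each $E$.
\itemitem{(b)}Plain sheaves are flat.
\itemitem{(c)}If $\cA$ is coherent and $\cB$ is plain, then $\cA\otimes\cB$ is cohesive.
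\itemitem{(d)}If $\cB$ is plain, then $T_E$ is injective for every $\cA$.
\itemitem{(e)}The image of a plain homomorphism $\cO^F\to\cO^{\oplus k}$ is locally finitely generated.
\endproclaim

\head 3.\ The main results\endhead

For a coherent $\cA$, let $\Sing\cA$ be the set of points where $\cA$ is not locally free. It is a nowhere dense analytic set [GR, Chapter 4]. For a cohesive $\cB$, let $\Sing\cB$ be the closed set of points near which $\cB$ is not analytically isomorphic to a plain sheaf. The empty set counts as discrete.

\proclaim{Theorem 3.1}If $\cA$ is coherent, $\cB$ is cohesive, and $\Sing\cA\cap\Sing\cB$ is discrete, then $\cA\otimes\cB$ is cohesive.
\endproclaim

Lempert's theorem is the case $\Sing\cB=\emptyset$. Theorem 3.1 is sharp for every $\cA$:

\proclaim{Theorem 3.2}Let $\cA$ be a coherent sheaf over $\Omega$. Then $\cA\otimes\cB$ is cohesive for every cohesive $\cB$ over $\Omega$ if and only if $\Sing\cA$ is discrete.

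If $\Sing\cA$ is not discrete, there is even a compactly supported cohesive $\cB$ such that $\cA\otimes\cB$ is not cohesive in any analytic structure for which the maps $b\mapsto\alpha\otimes b$, with $\alpha$ a local section of $\cA$, are analytic.
\endproclaim

\proclaim{Theorem 3.3}Let $\cA$ be coherent and $\cB$ cohesive. Then $\cA\otimes\cB$ is cohesive if and only if each point has a neighborhood $U$ such that, for every polydisc $V\subset U$, the natural map
$$
\Gamma(V,\cA)\otimes_{\cO(V)}\Gamma(V,\cB[E])\to\Gamma(V,(\cA\otimes\cB)[E])\tag3.1
$$
is surjective for all Banach spaces $E$ and injective for $E=\bC$.
\endproclaim

\proclaim{Theorem 3.4}Let $\cA$ be a coherent sheaf over $\Omega$. If $\dim\Sing\cA\le2$, then $\cA\otimes\cB$ is acyclic for every cohesive $\cB$ over every pseudoconvex open $V\subset\Omega$. If $\dim\Sing\cA\ge3$, there are such $V$ and $\cB$ with $H^1(V,\cA\otimes\cB)\ne0$.
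\endproclaim

In the latter case the $\cO$--module $\cA\otimes\cB$ has no cohesive structure at all, by Theorem 2.1. We do not know whether this stronger failure can occur when $\dim\Sing\cA$ is 1 or 2.

\proclaim{Theorem 3.5}Let $\cB$ be cohesive, $\zeta\in\Omega$, and $\frak m_\zeta\subset\cO_\zeta$ the maximal ideal. If $\dim_\bC\cB_\zeta/\frak m_\zeta\cB_\zeta<\infty$, then over a neighborhood of $\zeta$ the sheaf $\cB$ is coherent and its analytic structure is the minimal one.
\endproclaim

Together with [L1, Theorem 4.3], this says that the locally finitely generated cohesive sheaves are exactly the coherent sheaves with their minimal structures.

Theorems 3.1, 3.3 and the first half of Theorem 3.4 are proved in Section 6. Theorem 3.2 and the second half of Theorem 3.4 are proved in Section 7, and Theorem 3.5 in Section 8.

\head 4.\ Preparation\endhead

A surjective operator $X\to Y$ between Banach spaces induces a surjection $\cO(V,X)\to\cO(V,Y)$ for each polydisc $V$, since Taylor coefficients can be lifted with control of their norms. Every Banach space $X$ has an $l^1$ cover, that is, a surjective operator $L\to X$ with $L=l^1(I)$ for some set $I$. For such $L$, a surjection $X\to Y$ induces a surjection $\Hom(L,X)\to\Hom(L,Y)$. Hence over a polydisc plain homomorphisms $\cO^L\to\cO^Y$ lift to $\cO^X$. We will also identify bounded operators $X\to H^\infty(V,Y)$ with bounded holomorphic functions $V\to\Hom(X,Y)$.

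\proclaim{Lemma 4.1}Let $d\colon\cO^G\to\cO^F$ and $\chi\colon\cO^Z\to\cO^F$ be plain homomorphisms near $\zeta$, and suppose that for each $v\in Z$ the germ of $\chi v$ at $\zeta$ is in $\Im d$. If $Z$ is an $l^1$ space, or if $d$ is injective, then $\chi=d\gamma$ near $\zeta$ with a plain $\gamma$.
\endproclaim

\demo{Proof}Let $W_k$ be a basis of neighborhoods of $\zeta$ on which $d$ and $\chi$ are bounded, and consider the Banach spaces
$$
Z_k=\{(v,g)\in Z\oplus H^\infty(W_k,G)\colon \chi v=dg\}.
$$
The images of the projections $Z_k\to Z$ cover $Z$. By the theorems of Baire and Banach one of these projections is onto. Under either hypothesis it has a bounded right inverse, whose second component is the required $\gamma$.
\enddemo

\proclaim{Lemma 4.2}Let $\Phi\colon\cO^X\to\cO^Y$ be plain, with $\Phi(\zeta)\colon X\to Y$ onto. Then over some neighborhood $U$ of $\zeta$, $\Phi$ is an epimorphism, and there are an $l^1$ space $Z$ and a plain $\chi\colon\cO^Z\to\cO^X$ such that $\chi\cO(V,Z)=\Gamma(V,\Ker\Phi)$ for every polydisc $V\subset U$.
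\endproclaim

\demo{Proof}Take $l^1$ covers $\pi\colon L\to X$ and $\pi'\colon L'\to Y$, and put $Y_0=\Ker\pi'$. Near $\zeta$ write $\Phi\pi=\pi'\Phi'$ with $\Phi'$ plain, and define
$$
\Psi\colon\cO^{L\oplus Y_0}\to\cO^{L'},\qquad\Psi(l,y)=\Phi'l+y.
$$
Then $\pi'\Psi=\Phi\pi\pr_L$. The operator $\Psi(\zeta)$ is onto, so it has a right inverse $R_0$. On some $U\ni\zeta$ the function $R=R_0(\Psi R_0)^{-1}$ is then a holomorphic right inverse of $\Psi$. As $\pi'=\Phi\pi\pr_LR$, the homomorphism $\Phi$ is onto over $U$.

Set $\chi=\pi\pr_L(\id-R\Psi)$, so that $\Phi\chi=0$. Given $x\in\Gamma(V,\Ker\Phi)$, write $x=\pi l$ with $l\in\cO(V,L)$. Then $y=-\Phi'l$ takes values in $Y_0$ and $\Psi(l,y)=0$, whence $x=\chi(l,y)$. Finally compose $\chi$ with an $l^1$ cover of $L\oplus Y_0$.
\enddemo

\proclaim{Lemma 4.3}Let $\ldots\to\cC_1\to\cC_0\to0$ be a complex of acyclic sheaves over an open $V\subset\bC^n$, with homology sheaves $\cH_j$.
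\itemitem{(a)}If $H^s(V,\cH_j)=0$ for $s\ge3$ and $j\ge1$, then $\cH_0$ is acyclic.
\itemitem{(b)}If $H^s(V,\cH_j)=0$ for $s\ge1$ and $j\ge1$, then $\Gamma(V,\cC_1)\to\Gamma(V,\cC_0)\to\Gamma(V,\cH_0)\to0$ is exact.
\endproclaim

\demo{Proof}Let $\cI_j\subset\cZ_j\subset\cC_j$ be the boundaries and the cycles. For $s\ge1$ we have $H^s(V,\cI_j)\approx H^{s+1}(V,\cZ_{j+1})$, and $H^s(V,\cI_j)\to H^s(V,\cZ_j)\to H^s(V,\cH_j)$ is exact. All cohomology of $V$ vanishes in degrees above $2n$. So descending induction on $s$ gives $H^s(V,\cZ_j)=0$ for all $j\ge1$, and for $s\ge3$ in case (a), $s\ge1$ in case (b). Now (a) follows from $H^s(V,\cH_0)\approx H^{s+2}(V,\cZ_1)$, $s\ge1$, and (b) from $H^1(V,\cZ_1)=H^1(V,\cI_0)=0$.
\enddemo

\head 5.\ Cohomology and cohesion\endhead

In this section we deduce cohesion from the vanishing of $H^1$. Call an analytic sheaf $\cS$ over a polydisc $U$ weakly acyclic if the restriction map
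$$
H^1(V,\cS[E])\to H^1(V',\cS[E])
$$
is zero for all Banach spaces $E$ and all polydiscs $V'\Subset V\subset U$.

\proclaim{Lemma 5.1}Let $\cS$ be weakly acyclic over $U$, let $V'\Subset V\subset U'\Subset U$ be polydiscs, and let $\psi\colon\cO^E\to\cS$ be analytic over $V$. Then there are a Banach space $E'$, an analytic $\Psi\colon\cO^{E'}\to\cS$ over $U'$, and a plain $\gamma\colon\cO^E\to\cO^{E'}$ over $V'$, such that $\psi=\Psi\gamma$ over $V'$.
\endproclaim

\demo{Proof}We enlarge one factor at a time. Suppose first that $\psi$ is defined over a polydisc $P=P_1\times\ldots\times P_n$, with $P_1=\{|z_1|<R\}$. Let $W=W_1\times P_2\times\ldots\times P_n\subset U$ be a polydisc containing $P$, let $W'\Subset W$ be a polydisc, and let $0<r<R$.

Let $E'=l^1(E)$ be the space of absolutely summable sequences $(e_0,e_1,\ldots)$ in $E$, with coordinate projections $\pr_k$ and backward shift $S(e_0,e_1,\ldots)=(e_1,e_2,\ldots)$. Put
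$$
\Lambda(z)=\sum_{k\ge0}r^kz_1^{-k-1}\pr_k\quad(|z_1|>r),\qquad
\gamma(z)e=\big((z_1/r)^ke\big)_{k\ge0}\quad(|z_1|<r).
$$
These functions are holomorphic, with values in $\Hom(E',E)$ and $\Hom(E,E')$, and
$$
\Lambda\,(z_1-rS)=\pr_0,\qquad (z_1-rS)\,\gamma=0,\qquad\pr_0\gamma=\id_E.\tag5.1
$$
The sets $P$ and $P^*=\{z\in W\colon|z_1|>r\}$ cover $W$, and $\psi\Lambda$ is a section of $\cS[E']$ over $P\cap P^*$. Its Mayer--Vietoris class in $H^1(W,\cS[E'])$ restricts to zero on $W'$. Hence $\psi\Lambda=\alpha-\beta$ on $W'\cap P\cap P^*$, with sections $\alpha$ over $W'\cap P$ and $\beta$ over $W'\cap P^*$. By (5.1) the formulas
$$
\Psi=\psi\pr_0-\alpha\,(z_1-rS)\ \text{ on }W'\cap P,\qquad
\Psi=-\beta\,(z_1-rS)\ \text{ on }W'\cap P^*
$$
agree on the overlap. They define a section $\Psi$ of $\cS[E']$ over $W'$, and $\Psi\gamma=\psi$ on $W'\cap\{|z_1|<r\}$.

Now choose polydiscs $U=U^0\Supset\ldots\Supset U^n=U'$ and concentric polydiscs $V=V^0\Supset\ldots\Supset V^n\supset V'$, and set
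$$
P^j=U^j_1\times\ldots\times U^j_j\times V^j_{j+1}\times\ldots\times V^j_n.
$$
For $j=1,\ldots,n$ apply the construction above in the $j$th variable. Take $P=P^{j-1}$ and $W'=P^j$, obtain $W$ from $P$ by replacing its $j$th factor with $U_j^{j-1}$, and let $r$ be the radius of $V^j_j$. Starting with $\psi_0=\psi$, we obtain analytic homomorphisms $\psi_j$ over $P^j$ and plain $\gamma_j$ with $\psi_{j-1}=\psi_j\gamma_j$ over $V'$. Since $P^n=U'$, we can take $\Psi=\psi_n$ and $\gamma=\gamma_n\cdots\gamma_1$.
\enddemo

\proclaim{Proposition 5.2}Let $\cJ\subset\cO^F$ be a weakly acyclic submodule over a polydisc $U$. Suppose that either
\itemitem{(a)}$\cJ$ is the kernel of a plain homomorphism; or
\itemitem{(b)}$\cJ$ is the image of a plain $d\colon\cO^G\to\cO^F$, and $\Gamma(V,\cJ)=d\cO(V,G)$ for all polydiscs $V\subset U$.

\noindent Then $\cJ$ has a complete resolution over every polydisc $U_\infty\Subset U$.
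\endproclaim

\demo{Proof}Choose polydiscs $U_\infty\Subset U''\Subset U'\Subset U$. In case (a) let $X$ be the space of bounded sections of $\cJ$ over $U''$, with the sup norm. In case (b) let $X=dH^\infty(U'',G)$, with the quotient norm. In both cases $X$ is a Banach space, continuously included in $H^\infty(U'',F)$, and it contains the restrictions of all sections of $\cJ$ over $U'$.

Evaluation, $\ep(z)x=x(z)$, defines a plain homomorphism $\ep\colon\cO^X\to\cO^F$ over $U''$. Its image is in $\cJ$. This is clear in case (a). In case (b) the composition of $\ep$ with the epimorphism $\cO^{H^\infty(U'',G)}\to\cO^X$ factors through $d$.

If $\Psi\colon\cO^{E'}\to\cJ$ is analytic over $U'$, then $e\mapsto\Psi e|U''$ is a linear map $c\colon E'\to X$. It is bounded by the closed graph theorem, and $\Psi=\ep c$ over $U''$. Therefore Lemma 5.1 implies:
$$
\text{if $V'\Subset V\subset U''$ are polydiscs, any $\psi\in\Gamma(V,\cJ[E])$ lifts through $\ep$ over $V'$.}\tag5.2
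$$
In particular, with $\cK=\Ker\ep$, the sequence
$$
0\to\cK[E]\to\cO^X[E]\to\cJ[E]\to0
$$
is exact over $U''$. As $H^1(V,\cO^X[E])=0$, each class in $H^1(V,\cK[E])$ is the coboundary of some $\psi\in\Gamma(V,\cJ[E])$. By (5.2) this class restricts to zero on $V'$. So $\cK$ is weakly acyclic over $U''$, and it is of type (a).

We can thus repeat the construction with $\cK$, and continue indefinitely, on polydiscs that all contain $\overline U_\infty$. By Theorem 2.2(a) the result is a complete resolution over $U_\infty$.
\enddemo

\proclaim{Theorem 5.3}Let $\varphi\colon\cB'\to\cB$ be an analytic homomorphism of cohesive sheaves, and $\cQ=\Coker\varphi$. Then $\cQ$ is cohesive if and only if each point has a neighborhood in which every polydisc $V$ satisfies
\itemitem{(i)}$\Gamma(V,\cB')\to\Gamma(V,\cB)\to\Gamma(V,\cQ)$ is exact;
\itemitem{(ii)}$\Gamma(V,\cB[E])\to\Gamma(V,\cQ[E])$ is onto for every $E$.

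\noindent Moreover, (i) holds in such neighborhoods as soon as $\cQ$ is cohesive in some analytic structure for which $\cB\to\cQ$ is analytic.
\endproclaim

\demo{Proof}We work over a small polydisc about a point $\zeta$. Let
$$
\ldots\to\cO^{F_1}@>d_1>>\cO^F@>\beta>>\cB\to0,\qquad\ldots\to\cO^{F'}@>\beta'>>\cB'\to0
$$
be complete resolutions, and write $\varphi\beta'=\beta\tilde\varphi$ with $\tilde\varphi$ plain. Put $G=F_1\oplus F'$, $d=(d_1,\tilde\varphi)\colon\cO^G\to\cO^F$, and $\cJ=\Im d$. The composition $\ep\colon\cO^F\to\cB\to\cQ$ identifies $\cQ$ with $\cO^F/\cJ$ as an analytic sheaf. Because the resolutions are complete, (i) is equivalent to
$$
\Gamma(V,\cJ)=d\cO(V,G).\tag5.3
$$
For the same reason, (ii) is equivalent to the surjectivity of $\Gamma(V,\cO^F[E])\to\Gamma(V,\cQ[E])$, and so by (2.1) to
$$
H^1(V,\cJ[E])=0\quad\text{for all }E.\tag5.4
$$
If (5.3) and (5.4) hold for all polydiscs near $\zeta$, then Proposition 5.2(b) gives a complete resolution of $\cJ$ near $\zeta$. Joining it to $\cO^F\to\cQ\to0$, we obtain a complete resolution of $\cQ$, by (2.1) and Theorem 2.2(a).

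Conversely, suppose $\cQ$ is cohesive in some structure for which $\ep$ is analytic, and let
$$
\ldots\to\cO^{G_1}@>d'>>\cO^{G_0}@>\ep'>>\cQ\to0
$$
be a complete resolution near $\zeta$. Write $\ep=\ep'\mu$ with $\mu$ plain. As $\ep$ is an epimorphism, so is $\Phi=(\mu,-d')\colon\cO^{F\oplus G_1}\to\cO^{G_0}$, and therefore $\Phi(\zeta)$ is onto. Take $\chi\colon\cO^Z\to\cO^{F\oplus G_1}$ as in Lemma 4.2. Its first component $\chi_1$ takes values in $\Ker\ep=\cJ$, so by Lemma 4.1 $\chi_1=d\gamma$ near $\zeta$.

Now let $V$ be a polydisc in a sufficiently small fixed neighborhood of $\zeta$, and $f\in\Gamma(V,\cJ)$. Then $\ep'\mu f=0$, so $\mu f=d'g$ with $g\in\cO(V,G_1)$. Hence $(f,g)=\chi h$ with $h\in\cO(V,Z)$, and $f=d\gamma h$. This proves (5.3), and so (i).

If the structure on $\cQ$ is the quotient structure, then by definition $\ep'$ factors through $\ep$ near $\zeta$. Every element of $\Gamma(V,\cQ[E])$ lifts through $\ep'$, hence through $\ep$, and (ii) follows.
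\enddemo

\head 6.\ Tensor products\endhead

\demo{Proof of Theorem 3.3}Locally $\cA$ has a presentation (2.2). By Cartan's Theorem B it remains exact on sections over polydiscs $V$. So the left side of (3.1) is the cokernel of
$$
a\colon\Gamma(V,\cB[E])^{\oplus q}\to\Gamma(V,\cB[E])^{\oplus p}.
$$
In view of (2.3), the two conditions on (3.1) are conditions (ii) and (i) of Theorem 5.3 for $a\colon\cB^{\oplus q}\to\cB^{\oplus p}$.
\enddemo

\demo{Proof of Theorem 3.1}Put $D=\Sing\cA\cap\Sing\cB$. Let $U$ be an open set over which $\cA$ has a resolution $\cP_\bullet$ by free modules of finite rank, and let $V\subset U$ be a polydisc. By Theorem 2.1 the complex $\cP_\bullet\otimes\cB[E]$ consists of acyclic sheaves over $V$. Its homology sheaves are $\Tor_j(\cA,\cB[E])$.

At a point off $D$, either $\cA$ is free, or $\cB[E]$ is plain and hence flat. So for $j\ge1$ the homology sheaves are supported on the closed discrete set $D$, and are therefore acyclic. Lemma 4.3(b) gives
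$$
\Gamma(V,\cA)\otimes_{\cO(V)}\Gamma(V,\cB[E])\approx\Gamma(V,\cA\otimes\cB[E]).
$$
The epimorphism $T_E\colon\cA\otimes\cB[E]\to(\cA\otimes\cB)[E]$ is clearly injective where $\cA$ is free. It is injective where $\cB$ is plain by Theorem 2.2(d). Thus $\Ker T_E$ is also supported on $D$, and $T_E$ is surjective on sections over $V$. As $T_\bC$ is an isomorphism, Theorem 3.3 applies.
\enddemo

For Theorem 3.4 we need a vanishing result for modules with no finiteness properties.

\proclaim{Lemma 6.1}Let $V\subset\bC^n$ be open and $\Sigma\subset V$ analytic, $\dim\Sigma\le2$. If an $\cO$--module $\cM$ is locally annihilated by a power of the ideal of $\Sigma$, then $H^s(V,\cM)=0$ for $s\ge3$.
\endproclaim

\demo{Proof}A reduced complex space of dimension $m\ge1$ without compact $m$--dimensional branches has no coherent cohomology in degrees $\ge m$; see [S], or [O] together with [AG]. Hence $H^s(\cdot,\cO_\Sigma)=0$ for $s\ge2$ on every open subset of $\Sigma$ and, by passing to the limit, on every compact subset.

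For open $W\subset\Sigma$ let $\cO_W$ be $\cO_\Sigma|W$ extended by zero. If $K\subset\Sigma$ is compact, the exact sequence
$$
H^{s-1}(K\setminus W,\cO_\Sigma)\to H^s(K,\cO_W)\to H^s(K,\cO_\Sigma)
$$
shows that $H^s(K,\cO_W)=0$ for $s\ge3$. The same then holds for direct sums of such sheaves, because $K$ is compact. Any $\cO_\Sigma$--module $\cM$ is a quotient of such a sum. If $\cM'$ is the kernel, then $H^s(K,\cM)\approx H^{s+1}(K,\cM')$ for $s\ge3$. Iterating until the degree exceeds $2n$ gives $H^s(K,\cM)=0$. Filtering by powers of the ideal of $\Sigma$ extends this to all $\cM$ as in the lemma and all compact $K\subset V$.

Exhaust $V$ by compact sets $K_i$. The map $H^2(K_{i+1},\cM)\to H^2(K_i,\cM)$ is onto. Indeed, the obstruction lies in the third cohomology group over $K_{i+1}$ of $\cM|V\setminus K_i$ extended by zero, and this sheaf again satisfies the hypothesis. By the Mittag--Leffler theorem [KS, Proposition 2.7.1], $H^s(V,\cM)=\varprojlim H^s(K_i,\cM)=0$ for $s\ge3$.
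\enddemo

\demo{Proof of Theorem 3.4, first half}Let $\cF_\bullet$ be a complete resolution of $\cB$ over $V$. The sheaves $\cA\otimes\cF_j$ are acyclic by Theorems 2.2(c) and 2.1. Since the $\cF_j$ are flat, the homology sheaves of $\cA\otimes\cF_\bullet$ are $\Tor_j(\cA,\cB)$.

Locally there is an exact sequence $0\to\cR\to\cO^{\oplus p}\to\cA\to0$. The coherent sheaf $\operatorname{Ext}^1(\cA,\cR)$ is supported in $\Sing\cA$, so it is locally annihilated by a power of the ideal of $\Sing\cA$. If a germ $f$ belongs to this power, then multiplication by $f$ on the stalk of $\cA$ factors through a free module. Hence $f$ annihilates $\Tor_j(\cA,\cB)$ for $j\ge1$. Lemmas 6.1 and 4.3(a) complete the proof.
\enddemo

\head 7.\ Products that are not cohesive\endhead

The idea is to encode a homomorphism with a bad cokernel in the action of a coordinate transverse to $\Sing\cA$. Tensoring with $\cA$ then produces that cokernel.

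\proclaim{Lemma 7.1}Suppose $\dim\Sing\cA\ge m\ge1$. Then on some open subset of $\Omega$ there are coordinates $(x,w,y)\in\bC^m\times\bC\times\bC^{n-m-1}$, ranging over a polydisc $P\times P'$ centered at $0$, $P\subset\bC^m$, and a presentation (2.2) such that
$$
a(x,w,0)=w^ka_0+O(w^{k+1}),\qquad a_0=\pmatrix\id_{\bC^r}&0\\0&0\endpmatrix,\qquad k,r\ge1.\tag7.1
$$
\endproclaim

\demo{Proof}Take a locally closed $m$--dimensional submanifold $\Sigma_0\subset\Sing\cA$, and a point of $\Sigma_0$ where $\dim\cA_z/\frak m_z\cA_z$ attains its minimum $p$ over $\Sigma_0$. Near this point there is a presentation (2.2) with this $p$. By minimality $a=0$ along $\Sigma_0$. However, $a\not\equiv0$, since $\cA$ is not free there.

Choose coordinates with $\Sigma_0=\{w=0,\ y=0\}$. After a linear change of $(w,y)$ we have $a(x,w,0)=w^ka_k(x)+O(w^{k+1})$, with $k\ge1$ and $a_k\not\equiv0$. Move the origin along $\Sigma_0$ to a point where $a_k$ has maximal rank $r$. A change of bases, holomorphic in $x$, now gives (7.1).
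\enddemo

We work in these coordinates, and extend sheaves on $P=P\times\{0\}$ by zero to $P\times P'$. Given Banach spaces $X_1,X_2$ and a holomorphic $\varphi\colon P\to\Hom(X_1,X_2)$, put $X=X_1^{\oplus k}\oplus X_2$ and
$$
N(x)(u_1,\ldots,u_k,v)=(0,u_1,\ldots,u_{k-1},\varphi(x)u_k).
$$
Then $N^k(u_1,\ldots,u_k,v)=(0,\ldots,0,\varphi u_1)$ and $N^{k+1}=0$. We consider two cases.

\item{(I)}$\cB$ is the quotient of $\cO^X$ by the images of the $y_i$ and of $w-N$. We put $\cB_i=\cO_P^{X_i}$.

\item{(II)}Here $m=1$, and we are given operators $M_i$ on $X_i$ such that $\varphi M_1=M_2\varphi$ and $x-M_i$ is injective on $\cO_P^{X_i}$. With $M=M_1^{\oplus k}\oplus M_2$, the sheaf $\cB$ is the quotient of $\cO^X$ by the images of the $y_i$, of $w-N$, and of $x-M$. We put $\cB_i=\cO_P^{X_i}/(x-M_i)\cO_P^{X_i}$.

In both cases $\varphi$ induces a homomorphism $\cB_1\to\cB_2$.

\proclaim{Lemma 7.2}In both cases $\cB$ is cohesive. As an $\cO_P$--module $\cB\approx\cB_1^{\oplus k}\oplus\cB_2$, and $a\colon\cB^{\oplus q}\to\cB^{\oplus p}$ acts as $a_0N^k$.
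\endproclaim

\demo{Proof}Define an epimorphism $\rho\colon\cO^X\to\cO_P^X$ by
$$
(\rho f)(x)=\sum_{j=0}^k\frac{N(x)^j}{j!}\,\frac{\partial^jf}{\partial w^j}(x,0,0).
$$
It annihilates the images of the $y_i$ and of $w-N$. These images generate $\Ker\rho$, because $w-N$ divides $w^j-N^j$ and $w^{k+1}$. Under $\rho$, multiplication by a function $g(x,w,y)$ becomes the operator $g(x,N(x),0)$. Together with (7.1) this gives the second sentence of the lemma.

The commuting endomorphisms $y_1,\ldots,y_{n-m-1}$, $w-N$, followed in case (II) by $x-M$, form a regular sequence: each is injective modulo the images of its predecessors. For $w-N$ this holds because it divides $w^{k+1}$, and for $x-M$ by hypothesis. All that has been said remains true with $\Hom(E,X)$ in place of $X$, the operators acting by left composition. So the Koszul complex $\cF_\bullet$ of our sequence consists of plain sheaves, $\cF_0=\cO^X$, and $\cF_\bullet[E]$ is exact in positive degrees.

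By Theorem 2.2(a) it remains to show that a germ $\psi\in\cO^X[E]$ that vanishes in $\cB[E]$ comes from $\cF_1[E]$. Apply $\psi$ to constant germs $e\in E$. In case (I) we find $\rho\psi=0$, which is what we need. In case (II) we find $(\rho\psi)e\in(x-M)\cO_P^X$ for all $e$. By Lemma 4.1, $\rho\psi=(x-M)\gamma$ with a plain $\gamma$ depending only on $x$. Then $\psi-(x-M)\gamma\in\Ker\rho$, and again $\psi$ comes from $\cF_1[E]$.
\enddemo

Thus the image of $a$ consists of $r$ copies of $\varphi\cB_1$, each lying in a summand $\cB_2$ of $\cB^{\oplus p}$. This has two consequences. First, $\cB_2/\varphi\cB_1$ is a direct summand of $\cA\otimes\cB$, as a sheaf of Abelian groups. Second, if $a$ satisfies condition (i) of Theorem 5.3 on a polydisc $V\times V'$ with $V\subset P$ and $0\in V'\subset P'$, then
$$
\Gamma(V,\varphi\cB_1)=\varphi\,\Gamma(V,\cB_1).\tag7.2
$$

\demo{Proof of Theorem 3.2}If $\Sing\cA$ is discrete, Theorem 3.1 applies. Otherwise we use case (II). Fix a disc $\Delta\Subset P$. Let $X_1$ be the space of continuous functions on $\overline\Delta$ that are holomorphic in $\Delta$, let $X_2=C(\partial\Delta)$, and let $\varphi$ be restriction. Let $M_i$ be multiplication by the independent variable $\lambda$. Each operator $x-M_i$ is injective, so the hypotheses of (II) hold. The sheaves $\cB_1$ and $\cB_2$ are supported in $\overline\Delta$ and $\partial\Delta$, respectively. Hence $\cB$ has compact support, and extends by zero to a cohesive sheaf over $\Omega$.

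Fix $\xi\in\partial\Delta$. We claim that (7.2) fails for every disc $V\subset P$ centered at $\xi$. Pick $b\in V\cap\Delta$, and let $f\in\Gamma(V,\cB_2)$ be the class of the constant $X_2$--valued function whose value is $\lambda\mapsto1/(\lambda-b)$. Near $x=b$ we have $\cB_2=0$. Near any other $x$, the identity
$$
\frac1{\lambda-b}-\frac1{x-b}=(x-\lambda)\,\frac1{(\lambda-b)(x-b)}
$$
shows that $f$ is the image of the class of $(x-b)^{-1}\cdot1\in\cO_P^{X_1}$. So $f\in\Gamma(V,\varphi\cB_1)$.

Restriction to the diagonal $\lambda=x$ annihilates $(x-M_i)\cO_P^{X_i}$. It therefore associates with a section $g$ of $\cB_1$ over $V$ a continuous function $\tilde g$ on $V\cap\overline\Delta$, holomorphic in $V\cap\Delta$. If $\varphi g=f$, then $(x-b)\tilde g(x)=1$ on the arc $V\cap\partial\Delta$, and hence on the connected set $V\cap\Delta$. This is absurd at $x=b$, and the claim follows.

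So $a\colon\cB^{\oplus q}\to\cB^{\oplus p}$ violates (i) on arbitrarily small polydiscs about $(\xi,0,0)$. In any structure of the kind described in Theorem 3.2, including the tensor product structure, the projection $\cB^{\oplus p}\to\cA\otimes\cB$ is analytic. By the last assertion of Theorem 5.3, no such structure is cohesive.
\enddemo

\demo{Proof of Theorem 3.4, second half}We use case (I) with $m=3$ and $V=P\times P'$. Choose $\delta>0$ so that $\Delta=\{x\colon\max|x_i|<\delta\}\Subset P$. Let $X_1=l^1(\Bbb Z_{\ge0}^3)$, with backward shifts $S_1,S_2,S_3$ in the three directions. Let $X_2=X_1^{\oplus3}$ and
$$
\varphi(x)h=\big((x_i-\delta S_i)h\big)_{i=1,2,3}.
$$
A germ $h=(h_\nu)$ is in $\Ker\varphi$ precisely when $h_\nu=(x/\delta)^\nu h_0$ for all $\nu$. Over $\Delta$ the germ $h_0$ can be arbitrary. At other points $h_0=0$, because summability forces it to vanish off $\overline\Delta$. So $\Ker\varphi$ is $\cO_\Delta$ extended by zero. Since plain sheaves over $P$ are acyclic,
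$$
H^1(P,\Coker\varphi)\approx H^2(P,\Im\varphi)\approx H^3(P,\Ker\varphi)\approx H^3_c(\Delta,\cO).
$$
The last group is not zero: by Stokes' theorem, a compactly supported $(0,3)$--form $\omega$ with $\int\omega\wedge dx_1\wedge dx_2\wedge dx_3\ne0$ has no compactly supported $\bar\partial$--primitive. As $\Coker\varphi$ is a direct summand of $\cA\otimes\cB$, we conclude that $H^1(V,\cA\otimes\cB)\ne0$.
\enddemo

\head 8.\ Cohesive sheaves of finite type\endhead

\demo{Proof of Theorem 3.5}We shrink the neighborhood of $\zeta$ as needed. Let $\cO^G@>d>>\cO^F@>\ep>>\cB\to0$ be the end of a complete resolution. Then $\cB_\zeta/\frak m_\zeta\cB_\zeta\approx F/d(\zeta)G$, so $d(\zeta)G$ has a finite dimensional algebraic complement $C\subset F$. Lemma 4.2 applies to
$$
\Phi\colon\cO^{C\oplus G}\to\cO^F,\qquad\Phi(c,g)=c+dg.
$$
As $\Phi$ is an epimorphism, so is $\sigma=\ep|\cO^C$. Further, $\Ker\sigma$ is the projection of $\Ker\Phi$ to $\cO^C$, and so it is the image of a plain homomorphism. By Theorem 2.2(e) there is a presentation
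$$
\cO^{\oplus q}@>b>>\cO^C@>\sigma>>\cB\to0,\tag8.1
$$
and $\cB$ is coherent by Oka's theorem.

Every germ in $\cB[E]$ factors through $\ep$. To see that the structure is minimal, it thus suffices to find a plain $\theta\colon\cO^F\to\cO^C$ with $\ep=\sigma\theta$. Let $\pi\colon L\to F$ be an $l^1$ cover, with kernel $Y$. By Lemma 4.1, $\pi$ lifts through $\Phi$. This gives a plain $\psi\colon\cO^L\to\cO^C$ with $\ep\pi=\sigma\psi$.

The restriction $\psi|Y$ is a section of $\cO^C\otimes\cO^{Y^*}$ whose image in $\bHom_\cO(\cO^Y,\cB)$ is zero. By Theorem 2.2(d), applied to the module $\cB$ and the plain sheaf $\cO$, its image in $\cB\otimes\cO^{Y^*}$ is already zero. Tensoring (8.1) with $\cO^{Y^*}$ shows that $\psi|Y=b\beta$ with a plain $\beta\colon\cO^Y\to\cO^{\oplus q}$.

By the Hahn--Banach theorem $L^*\to Y^*$ is onto, so $\beta$ extends to a plain $\tilde\beta\colon\cO^L\to\cO^{\oplus q}$. Now $\psi-b\tilde\beta$ vanishes on $Y$, and therefore equals $\theta\pi$ with a plain $\theta$. Then $\sigma\theta\pi=\sigma\psi=\ep\pi$. Since $\pi$ induces an epimorphism of sheaves, $\sigma\theta=\ep$.
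\enddemo

\head 9.\ Complements. Subvarieties and Banach coherent sheaves\endhead

An ideal system is a family of submodules $\cJ^E\subset\cO^E$, one for each Banach space $E$, such that germs of plain homomorphisms $\cO^E\to\cO^F$ map $\cJ^E$ into $\cJ^F$. It defines a subvariety if all the $\cJ^E$ are cohesive. In [L1, Theorem 8.1] a coherent ideal $\cJ$ is sent to the subvariety given by $\cJ\cO^E$, and a subvariety is sent to the coherent ideal $\cJ^\bC$. Lempert asks whether these constructions are inverse to each other. That they are follows from his own flatness results.

\proclaim{Proposition 9.1}Every ideal system satisfies $\cJ^E=\cJ^\bC\cO^E$. Hence subvarieties of $\Omega$ correspond bijectively to closed complex subspaces.
\endproclaim

\demo{Proof}The inclusion $\supset$ is part of the definition. Let $f\in\cJ^E_z$ and $R=\cO_z/\cJ_z^\bC$. Then $\ell f\in\cJ_z^\bC$ for all $\ell\in E^*$. By [L1, Lemma 6.2] the tautological map $R\otimes\cO_z^{E^{**}}\to\Hom_\bC(E^*,R)$ is injective, so $1\otimes f=0$ in $R\otimes\cO_z^{E^{**}}$. The quotient $\cO^{E^{**}}/\cO^E\approx\cO^{E^{**}/E}$ is flat. Therefore $1\otimes f=0$ already in $R\otimes\cO_z^E$, that is, $f\in\cJ_z^\bC\cO_z^E$.
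\enddemo

Leiterer's Banach coherent analytic Fr\'echet sheaves [Le] are the analytic Fr\'echet sheaves that locally have arbitrarily long resolutions by plain sheaves and continuous homomorphisms. The continuous homomorphisms from plain sheaves define an analytic structure on them. In [LP, 5.1] it is asked whether they are cohesive in this structure.

\proclaim{Proposition 9.2}Over $\bC$ there is a Banach coherent analytic Fr\'echet sheaf that is not cohesive.
\endproclaim

\demo{Proof}Let $\pi\colon L\to F$ be an $l^1$ cover of $F=l^2$, with kernel $Y$. It has no bounded right inverse, since $l^2$ does not embed in an $l^1$ space. Write $\tilde L=l^1(L)$, $\tilde F=l^1(F)$, $\tilde Y=l^1(Y)$. Let $\pi$ act termwise and let $S$ be the backward shift. Put
$$
\cK=\{(h,g)\in\cO^{\tilde F\oplus\tilde L}\colon(z-S)h=\pi g\}.
$$
This is a closed subsheaf of a plain sheaf, and the structure defined by continuous homomorphisms is the induced one. The plain homomorphism
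$$
d\colon\cO^{\tilde L\oplus\tilde Y}\to\cO^{\tilde F\oplus\tilde L},\qquad d(u,y)=(\pi u,(z-S)u+y),
$$
has image $\cK$ and kernel $\{(u,-(z-S)u)\colon u\in\cO^{\tilde Y}\}\approx\cO^{\tilde Y}$. The resulting two term resolution of $\cK$ is exact on sections over every open subset of $\bC$. So $\cK$ is Banach coherent.

Let $\iota\colon F\to\tilde F$ be given by $\iota v=(v,0,0,\ldots)$. The equation
$$
(z-S)h-\pi g=\iota\tag9.1
$$
has local holomorphic operator valued solutions with $g=0$. One can take $h=\iota/z$ for $z\ne0$, and $hv=-(0,v,zv,z^2v,\ldots)$ for $|z|<1$. If $\cK$ were cohesive, then $H^1(\bC,\cK[F])=0$ by Theorem 2.1, and (9.1) would have an entire solution $(h,g)$. Apply $\Lambda$ of (5.1), with $r=1$. For $|z|>1$ this gives
$$
\pr_0h(z)-\pi\Lambda(z)g(z)=\id_F/z.
$$
Integrating over $|z|=2$ produces a bounded right inverse of $\pi$, a contradiction.
\enddemo

The homomorphism $d$ in this proof satisfies condition (i) of Theorem 5.3 on all discs. If it also satisfied (ii) locally, Proposition 5.2 would make $\cK$ cohesive. So condition (ii) cannot be omitted from Theorem 5.3.

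\Refs
\widestnumber\key{AG}

\ref\key AG\by A.~Andreotti, H.~Grauert\paper Th\'eor\`emes de finitude pour la cohomologie des espaces complexes\jour Bull. Soc. Math. France\vol90\yr1962\pages193--259\endref

\ref\key E\by J.~Eschmeier\paper Samuel multiplicity for several commuting operators\jour J. Operator Theory\vol60\yr2008\pages399--414\endref

\ref\key EP\by J.~Eschmeier, M.~Putinar\book Spectral decompositions and analytic sheaves\publ Oxford University Press\yr1996\endref

\ref\key GR\by H.~Grauert, R.~Remmert\book Coherent analytic sheaves\publ Springer\yr1984\endref

\ref\key KS\by M.~Kashiwara, P.~Schapira\book Sheaves on manifolds\publ Springer\yr1990\endref

\ref\key Le\by J.~Leiterer\paper Banach coherent analytic Fr\'echet sheaves\jour Math. Nachr.\vol85\yr1978\pages91--109\endref

\ref\key L1\by L.~Lempert\paper Coherent sheaves and cohesive sheaves\jour arXiv:0808.1717\endref

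\ref\key L2\by L.~Lempert\paper Analytic cohomology groups of infinite dimensional complex manifolds\jour arXiv:1312.7327\endref

\ref\key LP\by L.~Lempert, I.~Patyi\paper Analytic sheaves in Banach spaces\jour Ann. Sci. \'Ecole Norm. Sup.\vol40\yr2007\pages453--486\endref

\ref\key M\by V.~Masagutov\paper Homomorphisms of infinitely generated analytic sheaves\jour Ark. Mat.\vol49\yr2011\pages129--148\endref

\ref\key O\by T.~Ohsawa\paper Completeness of noncompact analytic spaces\jour Publ. RIMS Kyoto Univ.\vol20\yr1984\pages683--692\endref

\ref\key RR\by J.-P.~Ramis, G.~Ruget\paper R\'esidus et dualit\'e\jour Invent. Math.\vol26\yr1974\pages89--131\endref

\ref\key S\by Y.-T.~Siu\paper Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional complex spaces\jour Trans. Amer. Math. Soc.\vol143\yr1969\pages77--94\endref

\endRefs
\enddocument
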